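\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tre}[3]{t(#1\,|\,#2\,|\,#3)}

\title{A short computation of the image of the third Johnson homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
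Faes and Riba proved that, for a surface of genus $g\geq 6$ with one boundary component, the Morita trace identifies the cokernel of the third Johnson homomorphism with the third symmetric power of the integral homology. We give a short proof, based on a single bracket of derivations. It works for every $g\geq 2$, which is the optimal range.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_{g,1}$ be a compact oriented surface of genus $g$ with connected boundary, let $H=H_1(\Sigma_{g,1};\mathbb Z)$, and let $\omega$ be the intersection form. Write $\calL(H)$ for the free Lie ring on $H$ and $(\calJ_k)_{k\geq1}$ for the Johnson filtration of the mapping class group. The Johnson homomorphisms
\[
\tau_k:\ \calJ_k/\calJ_{k+1}\longrightarrow D_k(H):=\Ker\big(H\otimes\calL_{k+1}(H)\xrightarrow{[\ ,\ ]}\calL_{k+2}(H)\big)
\]
form a morphism of graded Lie rings, where $h\otimes w$ is viewed as the derivation of $\calL(H)$ sending $x\in H$ to $\omega(h,x)w$. The image of $\tau_1$ was found by Johnson \cite{Joh80}, and the rational image of $\tau_3$ is known from the work of Asada--Nakamura \cite{AN95} and Hain \cite{Hai97}. The integral image of $\tau_3$ was determined by Faes and Riba \cite{FR26}, for $g\geq6$, in terms of the trace of Morita \cite{Mor93}.

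We normalize the trace as they do. Embed $\calL_4(H)$ in $H^{\otimes4}$. Then $\Tr^M:D_3(H)\to S^3(H)$ is one half of the restriction to $D_3(H)$ of the map
\[
H\otimes H^{\otimes 4}\longrightarrow S^3(H),\qquad h\otimes x_1\otimes x_2\otimes x_3\otimes x_4\longmapsto\omega(h,x_1)\,x_2x_3x_4 .
\]

\begin{theorem}\label{thm:main}
Let $g\geq2$. The Morita trace induces an isomorphism
\[
D_3(H)/\Im(\tau_3)\simeq S^3(H).
\]
In particular, $\Im(\tau_3)=\Ker(\Tr^M)$.
\end{theorem}

For $g\geq6$ this is \cite[Theorem 1.1]{FR26}. In that range, Faes and Riba combine it with \cite[Prop.~1.1]{Rib25} to compute $\tau_3$ on the handlebody subgroups; we leave that deduction as it is.

The proof in \cite{FR26} sorts five-leaved trees by the total number of contractions among their labels and treats more than twenty types of trees. It quotes results on $\Im(\tau_2)$ from \cite{Fa23} and on the lower central series of the Torelli group from \cite{FMS26}. Here we only look at contractions between the two ends of a tree. The main point is Lemma~\ref{lem:orth}: \emph{a tree whose two ends are orthogonal lies in $\Im(\tau_3)$, whatever its middle label is.} We prove it for arbitrary labels rather than basis vectors. This lets us assume by linearity that each end is a hyperbolic pair, and the tree is then obtained by bracketing with separating Dehn twists. The rest is a short manipulation of the AS and IHX relations.

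Several ideas come from \cite{FR26}. These are the plan of inverting the trace, the shape of the trees that define the inverse, and the two devices used to compare such trees (expanding a tree with sums as labels, and IHX; see their Lemma 2.5). Genus one instances of our Lemma~\ref{lem:bracket} also occur in the proofs of their Lemmas 2.8 and 2.9. We use no result of \cite{FR26}, \cite{Fa23} or \cite{FMS26}. The only inputs are classical facts due to Johnson, Morita and Levine, which are stated in Appendix~\ref{app}.

\section{Proof}

We assume $g\geq3$; the small change needed for $g=2$ is given in Remark~\ref{rem:two}. For $a,b,c,d,e\in H$, consider the element of $D_3(H)$ defined by the tree
\[
\tre{a,b}{c}{d,e}\ =\
\begin{tikzpicture}[baseline=-2pt,scale=0.5]
\draw[thick] (-0.7,-0.6)--(0,0)--(-0.7,0.6);
\draw[thick] (0,0)--(2,0);
\draw[thick] (1,0)--(1,0.8);
\draw[thick] (2.7,0.6)--(2,0)--(2.7,-0.6);
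\node at (-1.05,-0.7) {\small $a$};
\node at (-1.05,0.7) {\small $b$};
\node at (1,1.15) {\small $c$};
\node at (3.05,0.7) {\small $d$};
\node at (3.05,-0.7) {\small $e$};
\end{tikzpicture}
\]
(the explicit formula is \eqref{eq:tree}). These elements generate $D_3(H)$. We call $(a,b)$ and $(d,e)$ the \emph{ends} of the tree. The tree is linear in $c$ and in each of $\alpha=[a,b]$ and $\beta=[d,e]$, so we may also write it $\tre{\alpha}{c}{\beta}$. We have
\begin{gather}
\tre{\alpha}{c}{\beta}=-\tre{\beta}{c}{\alpha},\qquad \tre{\alpha}{c}{\alpha}=0,\label{eq:AS}\\
\tre{a,b}{c}{\beta}+\tre{b,c}{a}{\beta}+\tre{c,a}{b}{\beta}=0,\label{eq:IHX}\\
\Tr^M\tre{a,b}{c}{d,e}=\omega(a,e)bcd-\omega(a,d)bce+\omega(b,d)ace-\omega(b,e)acd.\label{eq:trace}
\end{gather}

A pair $(p,q)$ of elements of $H$ is \emph{hyperbolic} if $\omega(p,q)=1$. A subgroup $S\subset H$ is \emph{unimodular} if it has a symplectic basis $(p_i,q_i)_i$. In that case $H=S\oplus S^\perp$, and we put $\theta_S=\sum_i[p_i,q_i]$.

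\begin{lemma}\label{lem:bracket}
If $S$ is unimodular, $c\in S$ and $d,e\in S^\perp$, then $\tre{\theta_S}{c}{d,e}\in\Im(\tau_3)$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_S$ and $\beta=[d,e]$. Let $\delta$ be the derivation that vanishes on $S^\perp$ and sends $x\in S$ to $[x,\theta]$, and let $Y=c\otimes[d,e]+d\otimes[e,c]+e\otimes[c,d]$. By Facts~\ref{fact:one} and~\ref{fact:two}, $Y\in\Im(\tau_1)$ and $\delta\in\Im(\tau_2)$, so $[\delta,Y]\in\Im(\tau_3)$. Every $x\in S$ equals $\sum_i\big(\omega(p_i,x)q_i-\omega(q_i,x)p_i\big)$. Taking $x=c$ gives $Y(\theta)=[c,\beta]$, and hence
\[
[\delta,Y](x)=
\begin{cases}
-Y([x,\theta])=\omega(c,x)[\theta,\beta]+[x,[\beta,c]] & \text{if } x\in S,\\[2pt]
\delta(Y(x))=\omega(d,x)[e,[c,\theta]]-\omega(e,x)[d,[c,\theta]] & \text{if } x\in S^\perp.
\end{cases}
\]
By \eqref{eq:tree}, these are the values of $\tre{\theta}{c}{d,e}$.
\end{proof}

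\begin{lemma}\label{lem:span}
If a subgroup $W\subset H$ contains a hyperbolic pair, then $[W,W]\subset\calL_2(H)$ is generated by the brackets of the hyperbolic pairs in $W$.
\end{lemma}

\begin{proof}
Write $W=\langle p,q\rangle\oplus W'$, with $(p,q)$ hyperbolic and $W'$ orthogonal to $p$ and $q$. For $x,y\in W'$, the pairs
\[
(p,q),\qquad(p+x,q),\qquad(p,q+y),\qquad\big(p+x,\,(1-\omega(x,y))q+y\big)
\]
are hyperbolic. Their brackets yield, in turn, $[p,q]$, $[x,q]$, $[p,y]$ and $[x,y]$.
\end{proof}

\begin{lemma}\label{lem:orth}
If $a,b\in H$ are both orthogonal to $d,e\in H$, then $\tre{a,b}{c}{d,e}\in\Im(\tau_3)$ for every $c\in H$.
\end{lemma}

\begin{proof}
Any vector of a nonzero unimodular group lies in the span of a hyperbolic pair of that group. So $d$ and $e$ lie in a unimodular subgroup of rank $4$, and since $g\geq3$, the group $\{d,e\}^\perp$ contains a hyperbolic pair. By Lemma~\ref{lem:span} with $W=\{d,e\}^\perp$, we may assume that $(a,b)$ is hyperbolic. By the same lemma with $W=\{a,b\}^\perp$, we may then assume that $(d,e)$ is hyperbolic too.

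Now $H$ is an orthogonal sum $P\oplus Q\oplus R$ with $P=\langle a,b\rangle$ and $Q=\langle d,e\rangle$. By linearity we may take $c$ in one of the summands. If $c\in P$, apply Lemma~\ref{lem:bracket} with $S=P$. The case $c\in Q$ is symmetric, by \eqref{eq:AS}. If $c\in R$, apply Lemma~\ref{lem:bracket} with $S=P\oplus R$ and with $S=R$, and subtract.
\end{proof}

Fix a symplectic basis $\calC=\{a_1,b_1,\dots,a_g,b_g\}$ of $H$, and let $u\mapsto u^*$ be the linear map with $a_i^*=b_i$ and $b_i^*=-a_i$. Then $u^{**}=-u$, and for $u,v\in\calC$ the number $\omega(u,v^*)$ is $1$ if $u=v$ and $0$ otherwise. A tree is \emph{standard} if it has the form
\begin{equation}\label{eq:standard}
\tre{u,x}{c}{y,u^*},\qquad u,x,c,y\in\calC,\qquad \omega(x,y)=\omega(u,y)=\omega(x,u^*)=0 .
\end{equation}
By \eqref{eq:trace}, its trace is the monomial $xcy$.

\begin{lemma}\label{lem:generate}
The standard trees generate $D_3(H)/\Im(\tau_3)$.
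\end{lemma}

\begin{proof}
The group $D_3(H)$ is generated by trees with labels in $\calC$ and two distinct labels at each end. In such a tree, call \emph{crossing} a pair of non-orthogonal labels, one from each end. An element of $\calC$ pairs nontrivially with just one element of $\calC$, so no leaf belongs to two crossings, and there are at most two crossings. A tree with none is in $\Im(\tau_3)$ by Lemma~\ref{lem:orth}. A tree with exactly one is standard up to sign.

A tree with two crossings is $\pm\tre{u,v}{c}{v^*,u^*}$ with $u\neq v$ in $\calC$. If its ends share a label, then $u=\pm v^*$, so $[v^*,u^*]=\pm[u,v]$ and the tree vanishes by \eqref{eq:AS}. Otherwise $c$ is missing from one of the ends, and by \eqref{eq:AS} we may assume $c\notin\{u,v\}$. Then \eqref{eq:IHX} gives
\[
\tre{u,v}{c}{v^*,u^*}=-\tre{v,c}{u}{v^*,u^*}-\tre{c,u}{v}{v^*,u^*},
\]
and each tree on the right has exactly one crossing.
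\end{proof}

\begin{lemma}\label{lem:unique}
Standard trees with the same trace are equal modulo $\Im(\tau_3)$.
\end{lemma}

\begin{proof}
Let $x,c,y\in\calC$ with $\omega(x,y)=0$. The conditions in \eqref{eq:standard} exclude at most two values of $u$. Suppose that $u\neq v$ both satisfy them. In the expansion
\begin{align*}
\tre{u+v,x}{c}{y,u^*-v^*}={}&\tre{u,x}{c}{y,u^*}-\tre{v,x}{c}{y,v^*}\\
&+\tre{v,x}{c}{y,u^*}-\tre{u,x}{c}{y,v^*},
\end{align*}
the tree on the left and the two trees on the second line have orthogonal ends. By Lemma~\ref{lem:orth}, the class of \eqref{eq:standard} modulo $\Im(\tau_3)$ is therefore independent of $u$. Denote it by $s(x,c,y)$.

By \eqref{eq:AS} we have $\tre{u,x}{c}{y,u^*}=\tre{u^*,y}{c}{x,u^{**}}$. The latter tree is standard, after changing the signs of both $u^*$ and $u^{**}$ if necessary. Hence
\begin{equation}\label{eq:reverse}
s(x,c,y)=s(y,c,x).
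\end{equation}

Next, suppose that $\omega(c,y)=0$ as well. As $\calC$ has more than three elements, we can choose $u\in\calC\setminus\{x,c\}$ orthogonal to $y$. By \eqref{eq:IHX},
\[
\tre{u,x}{c}{y,u^*}-\tre{u,c}{x}{y,u^*}=-\tre{x,c}{u}{y,u^*}.
\]
The trees on the left are standard, and the one on the right has orthogonal ends. Hence
\begin{equation}\label{eq:swap}
s(x,c,y)=s(c,x,y).
\end{equation}

Finally, take two orderings of the factors of a monomial, each having orthogonal outer factors. If their middle factors agree, they are equal up to reversal. If not, they are $(x,c,y)$ and $(c,x,y)$ up to reversal, with $y$ orthogonal to $x$ and $c$. In both cases \eqref{eq:reverse} and \eqref{eq:swap} show that $s$ takes the same value on them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:morita}, $\Tr^M$ descends to $D_3(H)/\Im(\tau_3)$. Among three elements of $\calC$, two are $a$'s or two are $b$'s. So every cubic monomial in $\calC$ can be written $xcy$ with $\omega(x,y)=0$. These monomials form a basis of $S^3(H)$, and by Lemma~\ref{lem:unique} the rule $xcy\mapsto s(x,c,y)$ defines a homomorphism
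\[
s:S^3(H)\longrightarrow D_3(H)/\Im(\tau_3).
\]
It satisfies $\Tr^M\circ s=\id$, and it is onto by Lemma~\ref{lem:generate}. Thus $s$ and $\Tr^M$ are inverse isomorphisms.
\end{proof}

\begin{remark}\label{rem:two}
Let $g=2$. The hypothesis $g\geq3$ was needed only in the proof of Lemma~\ref{lem:orth}, to make $(a,b)$ hyperbolic. In every application of that lemma, $b\in\calC$ and $a$ is an element of $\calC$ or a sum of two distinct ones, so $\omega(a,b)\in\{0,\pm1\}$. If $\omega(a,b)=\pm1$, then $(a,b)$ is already hyperbolic up to order. If $\omega(a,b)=0$ and $[a,b]\neq0$, then $a$ and $b$ span a Lagrangian of $H\otimes\mathbb Q$, which must contain $d$ and $e$. So $[d,e]$ is a rational multiple of $[a,b]$, and the tree vanishes by \eqref{eq:AS}, since $D_3(H)$ is torsion-free. This completes the proof for $g=2$.

For $g=1$, the group $\calL_2(H)$ has rank one, so $D_3(H)=0$ by \eqref{eq:AS} and the trace is not onto.
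\end{remark}

\appendix

\section{Trees and Johnson homomorphisms}\label{app}

Consider a unitrivalent tree with $k+2$ leaves labelled by $H$ and a cyclic order at each trivalent vertex. Taking a leaf as the root turns the rest of the tree into an element of $\calL_{k+1}(H)$. The sum, over all leaves, of the label tensored with this element belongs to $D_k(H)$. There is only one shape of tree for $k=3$, and we orient it so that, with $\alpha=[a,b]$ and $\beta=[d,e]$,
\begin{equation}\label{eq:tree}
\begin{split}
\tre{a,b}{c}{d,e}=c\otimes[\alpha,\beta]&+a\otimes[b,[\beta,c]]-b\otimes[a,[\beta,c]]\\
&+d\otimes[e,[c,\alpha]]-e\otimes[d,[c,\alpha]].
\end{split}
\end{equation}
The relations \eqref{eq:AS} can be read off this formula, and \eqref{eq:IHX} follows from the Jacobi identity.

To check \eqref{eq:trace}, note that Lie elements of degree at least $2$ vanish in the symmetric algebra. So in the contraction defining $\Tr^M$, the term $c\otimes[\alpha,\beta]$ contributes $0$, and a term $h\otimes[z,[\beta,c]]$ contributes $\big(\omega(h,e)d-\omega(h,d)e\big)zc$. The terms rooted at $a$ and $b$ thus add up to the right-hand side of \eqref{eq:trace}. The same computation gives the same total for the terms rooted at $d$ and $e$, and the factor $\frac12$ yields \eqref{eq:trace}.

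The following are the results that we quote.

\begin{fact}[{Levine \cite[Theorem 2.1 and Corollary 2.3]{Lev06}}]
For $k$ odd, the abelian group $D_k(H)$ is generated by trees. In particular, the elements \eqref{eq:tree} generate $D_3(H)$.
\end{fact}

\begin{fact}[Johnson \cite{Joh80}]\label{fact:one}
For $g\geq2$, the image of $\tau_1$ is the copy of $\Lambda^3H$ generated by the elements $x\otimes[y,z]+y\otimes[z,x]+z\otimes[x,y]$, with $x,y,z\in H$.
\end{fact}

\begin{fact}[{Morita \cite[Proposition 1.1]{Mor89}}]\label{fact:two}
Let $S\subset H$ be unimodular. The derivation that vanishes on $S^\perp$ and sends $x\in S$ to $[x,\theta_S]$ belongs to $\Im(\tau_2)$.
\end{fact}

Indeed, the mapping class group surjects onto $\Sp(H)$, so $S$ is the homology of a subsurface bounded by one curve $\gamma$. For suitable free generators of $\pi_1(\Sigma_{g,1})$, the Dehn twist along $\gamma$ conjugates those of the subsurface by $\gamma^{\pm1}$ and fixes the others. The class of $\gamma$ in $\calL_2(H)$ is $\pm\theta_S$, so $\tau_2$ sends the twist to this derivation, up to sign.

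\begin{fact}[{Morita \cite[Theorem 6.1]{Mor93}}]\label{fact:morita}
The trace $\Tr^M$ vanishes on $\Im(\tau_3)$.
\end{fact}

\end{document}
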